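\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\tilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\setup}{\mathsf{Setup}}
\newcommand{\update}{\mathsf{Update}}
\newcommand{\report}{\mathsf{Report}}

\title{White-Box Adversarial Streaming Lower Bounds\\ Against Polynomial-Time Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A white-box adversary sees the entire state of a streaming algorithm. If this adversary runs in polynomial time, cryptography gives small-space algorithms for exact tasks such as sparse recovery. It has been open whether it does the same for approximating the number of distinct elements and the other frequency moments $F_p$, since the known white-box lower bounds use an unbounded adversary.

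We show that it does not. For every fixed $p\neq1$, approximating $F_p$ within any constant factor against polynomial-time adversaries takes $\Omega(n)$ bits, even in insertion-only streams. The bound is unconditional and holds in the presence of a random oracle. For $p>1$ and approximation factor $\alpha$ we prove the near-tight bound $\Omega(n/\alpha^{1/(p-1)})$, which improves even the deterministic bound of Chakrabarti and Kale. In turnstile streams, we show that sparse recovery is an optimal moment estimator up to polylogarithmic factors. In particular, distinct elements takes $\Omega(n/\alpha)$ bits, and for $p>0$ no polynomial approximation factor is possible in sublinear space. This answers a question of Feng and Woodruff (ICML 2023).
\end{abstract}

\section{Introduction}

A streaming algorithm reads additive updates to a vector $x\in\Z^n$ and tries to answer questions about $x$ with far fewer than $n$ bits of memory. Since the work of Alon, Matias, and Szegedy \cite{AMS96}, the standard test case has been the frequency moment
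\[
F_p(x)=\sum_{i:\,x_i\ne0}|x_i|^p .
\]
Here $F_0$ counts distinct elements and $F_2$ is the squared Euclidean norm. A stream is \emph{insertion-only} if each update adds $1$ to a coordinate, and \emph{turnstile} if updates may have either sign.

For $p\le2$, polylogarithmic space gives a constant-factor approximation on a stream that is fixed in advance. Much of this survives against a black-box adversary, who chooses updates after seeing earlier outputs. This is known for insertion-only streams \cite{BJWY20} and, for $F_2$, also for turnstile streams \cite{GLW26}. See \cite{WZ26} for a survey. This paper concerns an adversary who also sees the memory.

\subsection{White-Box Adversarial Streaming Model}

In the model of Ajtai et al.\ \cite{ABJ22}, the algorithm has no secrets. Each round has three steps.
\begin{enumerate}
\item The adversary picks an update, knowing everything that has happened so far.
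\item The algorithm processes it, possibly tossing new coins.
\item The new state and the coins are shown to the adversary.
\end{enumerate}
The adversary wins if the algorithm answers a query wrongly. The model has two versions, according to whether the adversary is unbounded or runs in polynomial time. In the second version, two very different streams may safely lead to the same state, provided that such streams are hard to find.

\subsection{Prior Work in the White-Box Model}

Against unbounded adversaries, $F_p$ estimation for $p\ne1$ needs $\Omega(n)$ bits. Ajtai et al.\ \cite{ABJ22} proved this for some constant approximation factor, and Efremenko, Kol, Saxena, and Zhang \cite{EKSZ26} for every constant factor. For deterministic algorithms and factor $\alpha$, Chakrabarti and Kale \cite{CK16} had proved $\Omega(n/\alpha^{1/(1-p)})$ for $p<1$ and roughly $\Omega(n/\alpha^{p/(p-1)})$ for $p>1$.

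Bounds of this kind can fail completely against efficient adversaries. Testing whether a turnstile stream sums to zero takes linear space deterministically, but a linear collision-resistant hash solves it. Following \cite{ABJ22}, Feng and Woodruff \cite{FW23} used lattice assumptions to solve \emph{$k$-sparse recovery} in $\OO(k)$ bits: return $x$ if it has at most $k$ non-zero entries, and $\bot$ otherwise. Feng, Jain, and Woodruff \cite{FJW24} removed the random oracle from that result and made the updates fast.

Sparse recovery gives an $\alpha$-approximation of $F_0$ in $\OO(n/\alpha)$ bits. Feng and Woodruff \cite[Section 5]{FW23} asked whether this tradeoff is optimal and what can be done for $p>0$. To our knowledge, polylogarithmic space had not been excluded for a $2$-approximation of $F_0$ or $F_2$.

Efficient attacks are known for restricted algorithms, such as linear sketches \cite{HW13,CS26} and Gaussian projections of bounded integer vectors \cite{BRVV25}. A parallel line of work studies robust property-preserving hashing \cite{BLV19,HLTW22}. The lower bounds of \cite{BLV19} come from one-way communication complexity, so they do not reach approximation problems that have cheap randomized protocols. We therefore ask: \emph{can any algorithm, under any cryptographic assumption, approximate frequency moments in small space against a white-box adversary?}

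\subsection{Our Results}

We give polynomial-time attacks on arbitrary streaming algorithms. An attack only copies the current state and runs the algorithm's own procedures on the copies. It is therefore unaffected by random oracles, long public parameters, or obfuscation. Throughout, $p\geq 0$ is fixed and $\alpha\ge2$ may depend on $n$.

\begin{theorem}[Informal]
For $p\neq1$, any constant-factor approximation of $F_p$ in insertion-only streams needs $\Omega(n)$ bits against polynomial-time white-box adversaries. For $p>1$, factor $\alpha$ needs $\Omega(n/\alpha^{1/(p-1)})$ bits, and a deterministic algorithm matches this up to a logarithmic factor.
\end{theorem}

The theorem applies in particular to deterministic algorithms. For $F_2$, it raises the bound of \cite{CK16} from roughly $n/\alpha^2$ to $n/\alpha$.

\paragraph{Turnstile Streams.}
Suppose that $F_p(x)\le R$ is promised at query time, where $R\le\poly(n)$, and $R\le n$ if $p=0$. A simple estimator runs $\lceil R/\alpha\rceil$-sparse recovery and answers $R$ when recovery returns $\bot$. We show that essentially nothing better is possible.

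\begin{theorem}[Informal]
Against polynomial-time white-box adversaries, the space needed to $\alpha$-approximate $F_p$ in turnstile streams under this promise is $\min\{n,\lceil R/\alpha\rceil\}$, up to polylogarithmic factors. The lower bound is unconditional. The upper bound is that of \cite{FJW24} and assumes subexponential hardness of Learning with Errors (LWE).
\end{theorem}

Taking $p=0$ and $R=n$ shows that the tradeoff of \cite{FW23,FJW24} is optimal. For $p>0$, taking $R=\alpha n$ shows that every polynomial factor $\alpha$ needs $\Omega(n)$ bits, once the entries may be a large enough polynomial. Table~\ref{tab:summary} lists the bounds.

\begin{table}[ht]
\caption{Space for an $\alpha$-approximation of $F_p$. The starred row is for algorithms whose updates are deterministic after a randomized setup, as in \cite{FJW24}. The upper bounds are standard or due to \cite{FW23,FJW24}; see Section~\ref{sec:upper}.}\label{tab:summary}
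\begin{center}\small
\begin{tabular}{llllll}
\toprule
 & Stream & Moment & Adversary & Lower bound & Upper bound\\
\midrule
\cite{EKSZ26} & insertion & $p\ne1$ & unbounded & $\Omega(n)$ for $\alpha=O(1)$ & $\OO(n)$\\
\midrule
Ours & insertion & $p>1$ & poly-time & $\Omega(n/\alpha^{1/(p-1)})$ & $\OO(n/\alpha^{1/(p-1)})$\\
 & insertion & $p<1$ & poly-time & $\Omega(n/\alpha^{1+1/(1-p)})$ & $\OO(n/\alpha^{1/(1-p)})$\\
 & insertion$^*$ & $p=0$ & poly-time & $\Omega(n/\alpha)$ & $O(n/\alpha)$\\
 & insertion & $p<1$ & unbounded & $\Omega(n/\alpha^{1/(1-p)})$ & $\OO(n/\alpha^{1/(1-p)})$\\
 & turnstile & $p=0$ & poly-time & $\Omega(n/\alpha)$ & $\OO(n/\alpha)$, from LWE\\
 & turnstile & $p>0$ & poly-time & $\Omega(n)$ for $\alpha\le\poly(n)$ & $\OO(n)$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

One case is not tight. For insertion-only streams with $p<1$ and growing $\alpha$, our general bound against efficient adversaries is a factor $\alpha$ below the upper bound. We close this gap only for $F_0$ with deterministic updates, and against unbounded adversaries.

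\paragraph{Additional Applications.}
Section~\ref{sec:apps} derives lower bounds for entropy, for general vector and matrix norms, for noise-tolerant sparse recovery, and for robust property-preserving hashing.

\subsection{Technical Overview}

Let the algorithm have $s$ bits of memory. It may keep a collision-resistant hash of its whole history, so we cannot hope to find two streams that reach the same state. Instead we fix an oblivious \emph{reference stream}, on which the algorithm must be correct. We then change the stream substantially while preserving one number: the probability that the algorithm gives the reference answer.

\paragraph{Steering.}
The \emph{value} of a state is the probability of the reference answer if the reference stream is resumed from that state. The adversary estimates values by simulation and chooses greedily. Biasing a process through such conditional expectations is a known technique in coin flipping and computational concentration of measure \cite{KKR18,MM19,EMM20}. Those attacks alter a few inputs in order to change the output. We use the memory bound to alter most inputs and keep the output.

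Take a uniform reference stream and a random pool of $k\gg s$ items. There are only $2^s$ states, so in every state some pool item ranks in the top $O(s/k)$ fraction by value. (Union bounds over states play a similar role in \cite{NZ96}.) Either this item is almost as good as an average item, or some other item gives a large gain. Values lie in $[0,1]$, so large gains are rare. Hence most of the stream can come from the pool while the algorithm answers as if it were uniform.

\paragraph{A Metropolis Walk.}
In turnstile streams, the reference stream inserts a random vector and then cancels it up to about $d$ random unit errors. The adversary moves the cancelling vector by a Metropolis walk \cite{MRR53}, whose weight is $e^{\beta u}$ for the value $u$. The algorithm knows only $s$ bits about the starting point, so monotonicity of free energy limits the loss in value to about $s/\beta$. The random errors make $u$ nearly harmonic, so only an $O(\sqrt{\beta/d})$ fraction of moves is rejected. For $s\ll\beta\ll d$, the walk changes $\Omega(n)$ coordinates and keeps its value. We never need the walk to mix.

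\paragraph{Escaping to Large Norm.}
Rare rejections could still confine each coordinate to a short interval. To prevent this, we feed the algorithm a fresh random vector after every $d$ moves. Such masks also appear in reductions from streaming to linear sketching \cite{HLY19}. A mask does not decrease the free energy, and it hides the latest displacement except for $s$ bits. Conditioned on the states and cancelling vectors between phases, the displacements are independent and unpredictable. Their sum must therefore grow.

\section{Preliminaries}

\paragraph{Basic Notations.}
We write $[n]=\{1,\dots,n\}$, and $e_i$ for the $i$-th unit vector. Entropy $H$ and mutual information $I$ are in nats. Hidden constants may depend on $p$, and $\OO$ hides factors of $\poly(\log n)$. We assume that $n$ is large. To \emph{feed} a vector $v$ means to issue the $n$ updates $(i,v_i)$ in order.

\subsection{Streaming Algorithms}

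\begin{definition}[Streaming Algorithm]
An algorithm with space $s\ge1$ consists of three randomized procedures. $\setup$ produces a public parameter $\rho$ and a state in $\{0,1\}^s$. $\update$ maps a state and an update $(i,\Delta)$, meaning $x_i\gets x_i+\Delta$, to a new state. $\report$ maps a state to an answer $r$. The last two procedures may read $\rho$ and the current time, and they toss fresh coins at each call. The parameter $\rho$ may include an oracle and is not counted in the space. The algorithm has \emph{deterministic updates} if $\update$ tosses no coins.
\end{definition}

An adversary is \emph{efficient} if it runs in time $\poly(n)$, where running $\update$ or $\report$ on a copy of a state counts as one step. For an algorithm that itself runs in polynomial time, this is an ordinary polynomial-time white-box adversary. Simulations use their own coins, and the adversary has no control over the coins of the real execution.

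\begin{definition}[Robust Approximation]\label{def:robust}
An answer $r$ is \emph{wrong} if $r\notin[F_p(x),\alpha F_p(x)]$ and $x$ satisfies the promise, if there is one. An algorithm \emph{robustly $\alpha$-approximates} $F_p$ if, against every efficient adversary, its answer to a single query at the end of the stream is wrong with probability at most $1/3$.
\end{definition}

\begin{remark}
The definition in \cite{FJW24} asks for negligible error at all times and charges for $\rho$. Our lower bounds therefore apply to it. They also apply to deterministic algorithms and to algorithms robust against unbounded adversaries, whatever their running time.
\end{remark}

A \emph{test} is an efficiently decidable set of answers. An execution \emph{passes} if its final answer lies in this set. We analyze each attack for a fixed $\rho$. The resulting inequalities between passing probabilities are then averaged over $\rho$.

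\subsection{Probability and Communication}

\begin{fact}\label{fact:basic}
Let $C_p=\sum_{j\ge1}j^p/j!$.
\begin{enumerate}
\item If $x$ results from $m\le n$ updates of size $\pm1$ to independent uniform coordinates, then $\E F_p(x)\le C_pm$.
\item Among $n$ independent uniform samples from $[n]$, at least $n/2$ are distinct with probability $1-o(1)$.
\end{enumerate}
\end{fact}

\begin{proof}
A coordinate is hit exactly $j\ge1$ times with probability at most $(m/n)^j/j!\le m/(n\,j!)$. This gives the first item. In the second, the mean is at least $(1-1/e)n$, and the bounded differences inequality applies.
\end{proof}

\begin{theorem}[\cite{Erd45}]\label{thm:elo}
A sum of $m$ non-zero reals with independent uniform signs takes any given value with probability at most $1/\sqrt m$.
\end{theorem}

\begin{theorem}[\cite{KS92,Raz92}]\label{thm:disj}
Alice and Bob hold $a,b\subseteq[m]$ with $|a\cap b|\le1$. Any public-coin protocol that decides whether $a\cap b=\emptyset$ with error at most $1/3$ communicates $\Omega(m)$ bits.
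\end{theorem}

\section{Insertion-Only Moment Estimation}\label{sec:ins}

\begin{theorem}\label{thm:ins}
An algorithm that robustly $\alpha$-approximates $F_p$ on insertion-only streams of length at most $n$ has space
\[
s=\Omega\big(n/\alpha^{1/(p-1)}\big)\quad\text{if }p>1,
\qquad
s=\Omega\big(n/\alpha^{1+1/(1-p)}\big)\quad\text{if }0\le p<1 .
\]
\end{theorem}

We first describe the steering attack in a form that we will use twice.

\subsection{Steering}

Given $k\le n$, put $M=\lfloor n/k\rfloor$ and $n'=kM\ge n/2$. Identify $U=[k]\times[M]$ with a subset of $[n]$. A uniform $S\in[M]^k$, drawn independently of the algorithm, defines the \emph{pool} $\{(i,S_i):i\in[k]\}$.

\begin{construction}[Steering]\label{con:steer}
Fix a test, a number of rounds $T$, and a budget $B>0$. A \emph{block} is a sequence of insertions of some fixed length. Let $P$ be a distribution on blocks, which may depend on $S$. The reference stream consists of $T$ independent blocks from $P$.

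Let $V_t(\sigma)$ be the probability of passing if the state after round $t$ is $\sigma$ and the remaining blocks come from $P$. Let $W_t(\sigma,y)$ be the probability of passing if the state after round $t-1$ is $\sigma$, the next block is $y$, and the remaining blocks come from $P$. Thus $V_{t-1}(\sigma)=\E_{y\sim P}W_t(\sigma,y)$.

In round $t$, the adversary sees the state $\sigma_{t-1}$ and does the following.
\begin{enumerate}
\item It forms a list $\mathcal C_t$ of at most $m$ candidate blocks, with costs $c_t(y)\in\{0,1\}$.
\item For each candidate, it estimates $W_t(\sigma_{t-1},y)$ from $(200Tm)^2$ simulations.
\item It plays a candidate $y_t$ that maximizes the estimate minus $c_t(y)/B$.
\end{enumerate}
\end{construction}

In both applications the lists and costs are efficiently computable, and $T$, $m$ and the block length are $O(n)$. So the adversary is efficient. Define the \emph{shortfall} in round $t$ as
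\[
\ell_t=V_{t-1}(\sigma_{t-1})-\max_{y\in\mathcal C_t}\big(W_t(\sigma_{t-1},y)-c_t(y)/B\big).
\]

\begin{lemma}\label{lem:steer}
In Construction~\ref{con:steer},
\[
\Pr\Big[\text{the attack passes and }\sum_tc_t(y_t)\le B\Big]\ \ge\ \Pr[\text{the reference stream passes}]-\sum_t\E\ell_t-0.01 .
\]
\end{lemma}

\begin{proof}
Each estimate has expected absolute error at most $1/(200Tm)$. So the largest error in a round has expectation at most $1/(200T)$, and $y_t$ is optimal up to twice this error. The algorithm's coins are fresh, so $\E V_t(\sigma_t)=\E W_t(\sigma_{t-1},y_t)$. Hence
\[
\E\big[V_t(\sigma_t)-c_t(y_t)/B\big]\ge \E V_{t-1}(\sigma_{t-1})-\E\ell_t-\frac1{100T}.
\]
Sum over $t$. The reference stream passes with probability $\E V_0(\sigma_0)$, and the attack passes with probability $\E V_T(\sigma_T)$. Finally, for the total cost $c$ we have $\mathbf 1[\text{pass and }c\le B]\ge\mathbf 1[\text{pass}]-c/B$.
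\end{proof}

\subsection{Concentrating a Uniform Stream on the Pool}

\begin{lemma}\label{lem:pool}
Fix an algorithm with space $s$, a test, $k\le n$, and $B>0$. Suppose that $n'$ independent uniform insertions from $U$ pass with probability $v$. Then an efficient adversary makes $n'$ insertions from $U$ such that, with probability at least
\[
v-\frac{2sn'}{kB}-0.01,
\]
the execution passes and at most $B$ insertions lie outside the pool.
\end{lemma}

\begin{proof}
Use Construction~\ref{con:steer} with $T=n'$, blocks of length one, and $P$ uniform on $U$. Every item is a candidate. Pool items cost $0$ and all others cost $1$. Since $P$ does not depend on $S$, neither does $W_t$.

Fix $t$ and a state $\sigma$. Let $a$ be the maximum of $W_t(\sigma,\cdot)$ over the pool, and $b$ its maximum over $U$. Let $\mu(\sigma)$ be the fraction of $y\in U$ with $W_t(\sigma,y)>a$. Writing $\mu=\mu(\sigma)$, we have $V_{t-1}(\sigma)\le(1-\mu)a+\mu b$. Therefore
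\[
\max\{a,\ b-1/B\}\ \ge\ (1-\mu)a+\mu(b-1/B)\ \ge\ V_{t-1}(\sigma)-\mu/B .
\]
It follows that $\ell_t\le\max_\sigma\mu(\sigma)/B$.

Order $U$ by decreasing $W_t(\sigma,\cdot)$, breaking ties in a fixed way. If $\mu(\sigma)>z$, then the pool misses the first $\lfloor zn'\rfloor+1$ items. Suppose $m_i$ of these items lie in $\{i\}\times[M]$. The pool misses all of them with probability $\prod_i(1-m_i/M)\le e^{-zk}$. A union bound over states gives
\[
\E\max_\sigma\mu(\sigma)\le\int_0^\infty\min\{1,2^se^{-zk}\}\,dz=\frac{s\ln2+1}{k}\le\frac{2s}k .
\]
Now apply Lemma~\ref{lem:steer}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:ins})]
Suppose first that $p>1$. Let $k=40s$. If $k>n$ we are done. Otherwise let $B=n'/2$ and use the test $r\le20\alpha C_pn'$. By Fact~\ref{fact:basic} and Markov's inequality, the uniform stream passes with probability at least $2/3-0.05$.

By Lemma~\ref{lem:pool}, with probability at least $2/3-0.16>1/3$ the attack passes and places at least $n'/2$ insertions on $k$ items. On this event, convexity gives $F_p\ge k(n'/2k)^p$. The answer cannot be wrong on all of this event, so
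\[
k\,(n'/2k)^p\le20\alpha C_pn' .
\]
This gives $k=\Omega(n/\alpha^{1/(p-1)})$.

Now suppose that $p<1$. Let $k=\lceil160\alpha s\rceil$. Again we are done if $k>n$. Let $B=n'/(8\alpha)$ and use the test $r\ge n'/2$. Since $F_p\ge F_0$, the uniform stream passes with probability at least $2/3-o(1)$.

With probability greater than $1/3$, the attack passes with at most $B$ insertions outside the pool. These insertions contribute at most $B$ to $F_p$. By concavity, the pool contributes at most $k^{1-p}n'^p$. Hence
\[
n'/2\le\alpha\big(B+k^{1-p}n'^p\big),
\]
so $k\ge n'(3/(8\alpha))^{1/(1-p)}$. As $k=O(\alpha s)$, the theorem follows.
\end{proof}

\subsection{Distinct Elements with Deterministic Updates}

To remove the extra factor $\alpha$ for $F_0$, we steer in the opposite direction. The reference stream stays in the pool, and the adversary adds new items one at a time.

\begin{theorem}\label{thm:det}
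An algorithm with deterministic updates that robustly $\alpha$-approximates $F_0$ on insertion-only streams of length at most $n^2$ has space $\Omega(n/\alpha)$.
\end{theorem}

Let $k=2\lfloor n/(2000\alpha)\rfloor$. We may assume $k>0$. Put $T=\lfloor n'/100\rfloor$ and $B=T/2$, and use the test $r\le\alpha k$. We instantiate Construction~\ref{con:steer} as follows.
\begin{itemize}
\item A block from $P$ lists the items $(i,S_i)$, $i\in A$, in order of $i$, for a uniform set $A\subseteq[k]$ of size $k/2$.
\item A block from $P'$ is drawn in the same way, except that for one uniform $i\in A$ the value $S_i$ is replaced by a fresh uniform element of $[M]$.
\item In each round the candidates are $400T$ fresh samples from $P$ and $400T$ from $P'$.
\item A block costs $0$ if it contains a \emph{new} item, meaning one that is neither in the pool nor already inserted. Otherwise it costs $1$.
\end{itemize}
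Write $\sigma\cdot y$ for the state reached from $\sigma$ on block $y$ in the current round. Given $S$ and $\sigma_{t-1}$, let $\delta_t$ be the total variation distance between the laws of $\sigma_{t-1}\cdot y$ for $y\sim P$ and for $y\sim P'$.

\begin{lemma}\label{lem:one}
For every round $t$, $\E\delta_t=O(\sqrt{s/k})$.
\end{lemma}

\begin{proof}
Let $a,b\subseteq[k/2]$ be inputs as in Theorem~\ref{thm:disj}. Alice pads $a$ to size $k/2$ with elements of $[k]\setminus[k/2]$. The players publicly draw a permutation $\pi$ of $[k]$ and a vector $Z\in[M]^k$, both uniform. Alice forms the block $y$ that lists $(i,Z_i)$ for $i\in\pi(a)$. Bob sets $S_i=Z_i$ for $i\notin\pi(b)$ and draws the other $S_i$ afresh. Then $S$ is uniform. Given $S$, the block $y$ has law $P$ if $a\cap b=\emptyset$, and law $P'$ otherwise.

Bob draws $\sigma$ from the conditional law of $\sigma_{t-1}$ given $S$ in the attack, and sends it. Alice returns $\sigma\cdot y$. Bob knows $S$ and $\sigma$, and announces the result of the best test between the two possible laws of her message.

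This costs $2s+1$ bits. The acceptance probability depends only on whether $a$ and $b$ intersect, and its two values differ by $\E\delta_t$. So $O((\E\delta_t)^{-2})$ independent repetitions decide disjointness. Theorem~\ref{thm:disj} gives the claim.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:det})]
Suppose $s\le ck$, with $c$ small enough that $\E\delta_t\le0.05$ for all $t$. Condition on $S$ and the history before round $t$. Write $\sigma=\sigma_{t-1}$ and
\[
f(y)=W_t(\sigma,y)-c_t(y)/B\in[-1,1].
\]
Couple $y\sim P$ and $y'\sim P'$ so that $\sigma\cdot y=\sigma\cdot y'$ with probability $1-\delta_t$. Let $y''=y'$ on this event and $y''=y$ otherwise. Updates are deterministic, so $W_t(\sigma,y'')=W_t(\sigma,y)$ always.

The replacement item in $y'$ is uniform on $U$. Each earlier block had at most one item outside the pool. So the replacement fails to be new with probability at most $(k+T)/n'\le0.02$. Hence
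\[
\E f(y'')\ge V_{t-1}(\sigma)-(\delta_t+0.02)/B .
\]
Draw $(y,y')$ independently of the candidates. By symmetry, each of $f(y)$ and $f(y')$ exceeds $\max_{\mathcal C_t}f$ with probability at most $1/(400T)$. Thus $\E\max_{\mathcal C_t}f\ge\E f(y'')-1/(100T)$. Averaging over the history and summing over rounds,
\[
\sum_t\E\ell_t\le(T/B)(0.05+0.02)+0.01=0.15 .
\]
The reference stream has $F_0\le k$, so it passes with probability at least $2/3$. By Lemma~\ref{lem:steer}, with probability greater than $1/3$ the attack passes and inserts at least $T/2$ new items. Then $r\le\alpha k\le n/1000<T/2\le F_0$. This contradicts robustness.
\end{proof}

\subsection{Unbounded Adversaries}

The next bound shows that an algorithm could exploit the remaining gap for $p<1$ only by relying on computational hardness.

\begin{proposition}\label{prop:unb}
Let $0\le p<1$. If Definition~\ref{def:robust} is required to hold against all adversaries, then insertion-only streams need space $\Omega(n/\alpha^{1/(1-p)})$.
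\end{proposition}

\begin{proof}
Let $k=10^4s$, which we may assume is at most $n$. The reference stream consists of $n'$ independent uniform pool items $y_t$. Each $y_t$ is marginally uniform on $U$. The $S_i$ are independent, so
\[
I(y_t;\sigma_{t-1})=\frac1k\sum_iI(S_i;\sigma_{t-1})\le\frac sk .
\]
By Pinsker's inequality, the law of $y_t$ given $\sigma_{t-1}$ is on average within total variation distance $0.01$ of uniform.

The adversary discards $S$ and draws each item from this conditional law. By induction, every state has the same law as under the reference stream, and so does the answer. The attack can be coupled with independent uniform items so that at most $0.01n'$ positions differ in expectation. Thus it has $F_p\ge F_0\ge n'/4$ with probability at least $0.95$.

Consequently $r\ge n'/4$ with probability at least $2/3-0.05$. The reference stream shows that $r\le\alpha k^{1-p}n'^p$ with probability at least $2/3$. These events intersect, so $n'/4\le\alpha k^{1-p}n'^p$.
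\end{proof}

\section{Turnstile Moment Estimation}\label{sec:turn}

\begin{theorem}\label{thm:turn}
Let $R\le\poly(n)$ be a positive integer. Suppose an algorithm with space $s$ robustly $\alpha$-approximates $F_p$ in turnstile streams, under the promise that the final vector has $F_p\le R$.
\begin{enumerate}
\item If $p=0$ and $R\le n$, then $s=\Omega(R/\alpha)$. This holds for streams of at most $2n$ updates in which all entries stay in $\{-1,0,1\}$.
\item If $p>0$, then $s\ge\Omega(\min\{n,R/\alpha\})-O(\log n)$. This holds for streams whose length and intermediate entries are at most $\poly(n,R^{1/p})$.
\end{enumerate}
\end{theorem}

\subsection{The Metropolis Step}

Let $G$ be $\Z_2^n$ or $\Z^n$. A \emph{random step} is $\pm e_i$, with the coordinate and the sign uniform. For an integer $d\ge1$, the \emph{noise} $\eta$ is a sum of $j$ independent random steps, where $j$ is uniform in $\{0,\dots,d-1\}$. Call $u:G\to[0,1]$ \emph{smoothed} if $u(y)=\E g(y+\eta)$ for some $g:G\to[0,1]$.

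\begin{construction}[Metropolis Step]
Fix a smoothed $u$ and $\beta>0$. At $y$, propose the point $y'$ obtained by adding a random step. Move to $y'$ with probability $\min\{1,e^{\beta(u(y')-u(y))}\}$. Otherwise \emph{reject} and stay at $y$.
\end{construction}

\begin{lemma}\label{lem:metro}
Let $Y$ be a finitely supported random element of $G$. Let $Y^+$ be the result of one Metropolis step, and let $\gamma$ be the probability that this step rejects. Then
\begin{enumerate}
\item $H(Y^+)+\beta\,\E u(Y^+)\ \ge\ H(Y)+\beta\,\E u(Y)$;
\item $\gamma^2\le\beta\big(\E u(Y^+)-\E u(Y)+1/d\big)$.
\end{enumerate}
Both statements also hold if $u$ depends on a random variable $\sigma$, with the entropies conditioned on $\sigma$.
\end{lemma}

\begin{proof}
Let $\mathsf M$ be the transition kernel and $w=e^{\beta u}$. The product $w(y)\mathsf M(y,y')$ is symmetric in $y$ and $y'$, so $w\mathsf M=w$. If $\nu$ is the law of $Y$, the log-sum inequality gives
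\[
(\nu\mathsf M)(y')\ln\frac{(\nu\mathsf M)(y')}{w(y')}\le\sum_y\nu(y)\mathsf M(y,y')\ln\frac{\nu(y)}{w(y)} .
\]
Summing over $y'$ proves the first item.

Let $K$ be the operator that averages over one random step. Then $u=\frac1d\sum_{j<d}K^jg$, and so
\[
Ku-u=(K^dg-g)/d\ge-1/d .
\]
Let $\Delta$ be the proposed change in $u$, and let $\lambda=1-\min\{1,e^{\beta\Delta}\}$. We have $0\le\lambda\le\beta\max\{-\Delta,0\}$, which implies $-\lambda\Delta\ge\lambda^2/\beta$. Therefore
\[
\E u(Y^+)-\E u(Y)=\E\Delta-\E[\lambda\Delta]\ge-\frac1d+\frac{(\E\lambda)^2}{\beta},
\]
and $\E\lambda=\gamma$. The conditional versions follow by averaging over $\sigma$, using convexity of $\gamma^2$.
\end{proof}

Consider $m\ge d$ Metropolis steps, where any operations between them preserve $\E u$. The increments of $\E u$ then sum to at most $1$. By the second item and Cauchy--Schwarz,
\begin{equation}\label{eq:rej}
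\E[\text{number of rejections}]\le\sqrt{m\beta(1+m/d)}\le m\sqrt{2\beta/d}.
\end{equation}

\begin{remark}[Efficiency]\label{rem:eff}
Below, $u(y)$ is a passing probability that the adversary estimates by simulation. The acceptance probability is $\beta$-Lipschitz in $\Delta$. So using $L$ fresh simulations for each of $u(y)$ and $u(y')$ changes it by at most $2\beta/\sqrt L$ in expectation. For $L\ge(200\beta m)^2$, an attack with $m$ steps can be coupled with its exact version so that they differ with probability at most $0.01$. We analyze the exact version and subtract $0.01$.
\end{remark}

\subsection{Escaping to Large Support}

\begin{lemma}\label{lem:cube}
There is an absolute constant $C$ with the following property. Fix an algorithm with space $s$, a test, and an integer $d$ with $Cs\le d\le n/20$. There are an oblivious reference stream ending with $F_0(x)<d$ and an efficient adversary such that
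\[
\Pr[\text{the attack passes and }F_0(x)\ge n/4]\ge\Pr[\text{the reference stream passes}]-0.1 .
\]
Both streams feed one vector in $\{0,1\}^n$ and then the negative of another.
\end{lemma}

\begin{proof}
Identify $G=\Z_2^n$ with $\{0,1\}^n$. Both streams first feed a uniform $Y_0\in\{0,1\}^n$, which leads to a state $\sigma$. Let $g(y)$ be the probability of passing when $-y$ is fed from $\sigma$, and let $u(y)=\E g(y\oplus\eta)$. The reference stream feeds $-(Y_0\oplus\eta)$. The adversary privately takes $n$ Metropolis steps from $Y_0$ with $\beta=100s$, reaches $Y_n$, and feeds $-(Y_n\oplus\eta)$.

We have $H(Y_0\mid\sigma)\ge n\ln2-s$ and $H(Y_n\mid\sigma)\le n\ln2$. So Lemma~\ref{lem:metro} gives $\E u(Y_n)\ge\E u(Y_0)-0.01$. These two expectations are the passing probabilities of the attack and the reference stream.

The sum in $\Z_2^n$ of all $n$ proposed steps has expected weight $\frac n2(1-(1-2/n)^n)\ge0.43n$. By bounded differences, its weight is at least $0.4n$ except with probability $0.01$; here we use that $n\ge20C$ is large. By \eqref{eq:rej}, more than $n/10$ steps are rejected with probability at most $10\sqrt{200/C}\le0.01$. Outside these two events,
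\[
F_0(x)\ge0.4n-0.1n-d\ge n/4 .
\]
Remark~\ref{rem:eff} completes the proof.
\end{proof}

\subsection{Escaping to Large Norm}

For $D\subseteq\Z^n$, let $\partial D$ be the set of points outside $D$ that are one step away from $D$.

\begin{theorem}\label{thm:escape}
There is an absolute constant $C$ with the following property. Let $N\le\poly(n)$ be a positive integer, and let $D\subseteq\{-N,\dots,N\}^n$ be an efficiently decidable set containing $0$. Fix an algorithm with space $s$, a test, and an integer $d$ with
\[
C\big(s+\ln(nN)\big)\le d\le n/1024 .
\]
There are an oblivious reference stream with final vector $\eta$, and an efficient adversary with final vector $z+\eta$ for $\eta$ independent of $z$, such that
\[
\Pr[\text{the attack passes and }z\in\partial D]\ge\Pr[\text{the reference stream passes}]-0.1 .
\]
The length and the entries of both streams are at most $\poly(n,N)$.
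\end{theorem}

\begin{construction}[Masked Walk]\label{con:mask}
Work in $G=\Z^n$ with the parameters
\[
T=2\cdot10^6\,n(4N+1)^2,\quad q=10^4d,\quad Q=nT(q+2d),\quad \beta=100\big(s+1+\ln(Td+1)\big).
\]
The reference stream feeds a uniform $a_0\in[Q]^n$, then independent uniform \emph{masks} $a_1,\dots,a_T\in[q]^n$, and finally $\eta-\sum_{t=0}^Ta_t$. Let $\sigma_t$ be the state after $a_t$.

Let $u_t(\sigma,y)$ be the probability of passing if, starting from $\sigma_t=\sigma$, we feed fresh masks $a_{t+1},\dots,a_T$ and then $y+\eta-\sum_{j>t}a_j$. Each function $u_t(\sigma,\cdot)$ is smoothed.

The adversary feeds $a_0$ and sets $Y_0=-a_0$. In phase $t=1,\dots,T$ it does the following.
\begin{enumerate}
\item It privately takes $d$ Metropolis steps from $Y_{t-1}$ for the function $u_{t-1}(\sigma_{t-1},\cdot)$. Let $\zeta_t$ be the displacement.
\item It feeds a fresh mask $a_t$ and sets $Y_t=Y_{t-1}+\zeta_t-a_t$.
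\end{enumerate}
At the end it feeds $Y_T+\eta$. As soon as the sum of all accepted steps leaves $D$, the walk is \emph{frozen}: every later Metropolis step is skipped. The final vector is $z+\eta$, where $z=\sum_t\zeta_t$.
\end{construction}

\begin{lemma}\label{lem:value}
The attack passes with probability at least that of the reference stream minus $0.01$.
\end{lemma}

\begin{proof}
At any moment, let $Y$ be the position of the walk, $\sigma$ the state, $u$ the current function $u_t$, and $f$ the bit that says whether the walk is frozen. We track
\[
\Phi=H(Y\mid\sigma,f)+\beta\,\E u(\sigma,Y)
\]
through three kinds of operation.

\emph{A Metropolis step.} Given $(\sigma,f)$, the operation is either a step for the function $u(\sigma,\cdot)$ or the identity. By Lemma~\ref{lem:metro}, $\Phi$ does not decrease.

\emph{Updating $f$ to $f'$ after a step.} Here $H(Y\mid\sigma,f')\ge H(Y\mid\sigma,f)-H(f'\mid f)$. The sequence of bits is monotone, so it is a Markov chain. The terms $H(f'\mid f)$ thus sum to the entropy of the freezing time, which is at most $\ln(Td+1)$.

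\emph{Feeding a mask $a$, which leads to the state $\sigma'$.} The expectation of $u$ is unchanged, by the definition of $u_t$. The mask and the algorithm's coins are independent of $(Y,\sigma,f)$, so
\[
H(Y-a\mid\sigma',f)\ge H(Y\mid\sigma,f,a,\sigma')=H(Y\mid\sigma,f).
\]

Altogether $\Phi$ drops by at most $\ln(Td+1)$. Its entropy term starts at $n\ln Q-s$ or more. Each coordinate of $Y_T$ takes at most $Q+T(q+2d)=Q(1+1/n)$ values, so the entropy term ends at $n\ln Q+1$ or less. Hence
\[
\E u_T(\sigma_T,Y_T)\ge\E u_0(\sigma_0,Y_0)-\frac{s+1+\ln(Td+1)}{\beta}.
\]
The two expectations are the passing probabilities in the statement.
\end{proof}

To show that the walk leaves $D$, we study the process \emph{without freezing}. In that process, the law of $(\zeta_t,\sigma_t,Y_t)$ given the past depends only on $(\sigma_{t-1},Y_{t-1})$. Let $\Sigma=(\sigma_t,Y_t)_{t=0}^T$. It follows that the $\zeta_t$ are independent given $\Sigma$, and that the conditional law of $\zeta_t$ depends only on $(\sigma_{t-1},Y_{t-1},\sigma_t,Y_t)$. Let $(\zeta'_t)_t$ be an independent copy of $(\zeta_t)_t$ given $\Sigma$. This copy is used only in the analysis.

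\begin{lemma}\label{lem:guess}
Without freezing, $\frac1T\sum_t\Pr[\zeta_t=\zeta'_t]\le1/2000$.
\end{lemma}

\begin{proof}
We first show that a sum of $m\le n/1024$ random steps equals a given $v$ with probability at most $16^{-m}$. Reduce modulo $2$ and follow the Hamming distance to $v$. If the walk ends at $v$, this distance never exceeds $m$, and at least $m/2$ steps decrease it. From distance at most $m$, a step decreases it with probability at most $2^{-10}$. A union bound over the set of decreasing steps gives $2^m\cdot2^{-5m}=16^{-m}$.

Call a phase \emph{good} if at least $d/2$ of its steps are accepted. The proposed steps are independent random steps. A union bound over the set of accepted steps shows that for every fixed $v$,
\begin{equation}\label{eq:point}
\Pr[\text{phase $t$ is good and }\zeta_t=v\mid\sigma_{t-1},Y_{t-1}]\le2^d\cdot16^{-d/2}=2^{-d}.
\end{equation}

Write $\zeta'_t=h(\sigma_{t-1},Y_{t-1},\sigma_t,Y_t,\omega)$ for a function $h$ and independent randomness $\omega$. If $\zeta'_t=\zeta_t$, then $\zeta_t$ belongs to the list
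\[
\big\{h\big(\sigma_{t-1},Y_{t-1},\sigma,\,Y_{t-1}-(a_t-\zeta_t),\,\omega\big):\sigma\in\{0,1\}^s\big\}.
\]
The mask $a_t$ is independent of $\omega$ and of everything before it, and $\|\zeta_t\|_1\le d$. Replacing $a_t-\zeta_t$ by $a_t$ therefore changes probabilities by at most $d/q$. After this replacement, the list is independent of the steps of phase $t$ given $(\sigma_{t-1},Y_{t-1})$. So \eqref{eq:point} yields
\[
\Pr[\zeta_t=\zeta'_t]\le\Pr[\text{phase $t$ is not good}]+d/q+2^{s-d}.
\]
Masks preserve $\E u$, so \eqref{eq:rej} applies to all $Td$ steps together. The expected fraction of phases that are not good is thus at most $2\sqrt{2\beta/d}$. Since $\beta=O(s+\ln(nN))$ and $d/q=10^{-4}$, the lemma holds for large $C$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:escape})]
Without freezing, let $Z=\sum_t\zeta_t$ and $Z'=\sum_t\zeta'_t$. By Lemma~\ref{lem:guess} and Markov's inequality, at least $T/2$ of the differences $\zeta_t-\zeta'_t$ are non-zero, except with probability $0.001$. In that case some coordinate is non-zero in at least $T/(2n)$ of them.

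Given $\Sigma$, the differences are independent and symmetric. So we may multiply them by independent uniform signs without changing their joint law. Condition on the differences and apply Theorem~\ref{thm:elo} to that coordinate. This gives
\[
\Pr[\|Z-Z'\|_\infty\le2N]\le0.001+(4N+1)\sqrt{2n/T}=0.002 .
\]
Since $Z$ and $Z'$ are independent and identically distributed given $\Sigma$, Jensen's inequality gives
\[
\Pr[\|Z\|_\infty\le N]^2\le\Pr[\|Z\|_\infty\le N\text{ and }\|Z'\|_\infty\le N]\le0.002 .
\]
So the sum of accepted steps leaves $D$ with probability at least $0.95$.

The processes with and without freezing agree until the first exit from $D$. Hence $z\in\partial D$ with probability at least $0.95$ in Construction~\ref{con:mask}. Together with Lemma~\ref{lem:value} and Remark~\ref{rem:eff}, the total loss is at most $0.07$.
\end{proof}

\subsection{Proof of the Turnstile Bound}

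\begin{proof}[Proof (of Theorem~\ref{thm:turn})]
For $p=0$, use only the first $R$ coordinates, so that the promise always holds. Let $d=\lfloor R/(20\alpha)\rfloor$ and use the test $r\le R/20$. Suppose $Cs\le d$, and apply Lemma~\ref{lem:cube} in dimension $R$. The reference stream passes with probability at least $2/3$. So with probability greater than $1/3$, the attack has $r\le R/20$ and $F_0\ge R/4$. This contradicts robustness, and hence $s=\Omega(R/\alpha)$.

For $p>0$, put $\kappa=2^p$, so that $F_p(v+w)\le\kappa(F_p(v)+F_p(w))$ for all $v,w$. Let
\[
\theta=\frac{R}{3\kappa^2},\qquad D=\{z\in\Z^n:F_p(z)<\theta\},\qquad N=\lceil R^{1/p}\rceil .
\]
(We ignore rounding in the evaluation of $F_p$, which affects only constants.) Let $d$ be the largest integer with $d\le n/1024$ and $100C_p\alpha d<\theta/(2\kappa)$. Then $d+1=\Omega(\min\{n,R/\alpha\})$. It suffices to rule out $d\ge C(s+\ln(nN))$, so assume this inequality. In particular $\theta\ge1$.

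Apply Theorem~\ref{thm:escape} with the test $r<\theta/(2\kappa)$. By Fact~\ref{fact:basic}, $F_p(\eta)\le100C_pd$ with probability at least $0.99$. So the reference stream passes with probability at least $2/3-0.01$. With probability at least $2/3-0.12$, the attack then passes, $z\in\partial D$, and $F_p(\eta)<\theta/(2\kappa)$. On this event $\theta\le F_p(z)\le\kappa(\theta+1)\le2\kappa\theta$, and therefore
\[
r<\frac{\theta}{2\kappa}\le\frac{F_p(z)}{\kappa}-F_p(\eta)\le F_p(z+\eta)\le\kappa(2\kappa\theta+\theta)\le R .
\]
The promise holds and the answer is too small. This contradicts robustness.
\end{proof}

\section{Matching Algorithms}\label{sec:upper}

For completeness we verify the upper bounds in Table~\ref{tab:summary}; they are not new. Stream lengths and entries are at most $\poly(n)$.

\begin{theorem}[\cite{FJW24}]\label{thm:fjw}
Under subexponential hardness of LWE, $k$-sparse recovery in turnstile streams can be solved in $\OO(k)$ bits, with negligible error against polynomial-time white-box adversaries.
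\end{theorem}

\begin{proposition}
Under the same assumption and the promise $F_p\le R$, space $\OO(\min\{n,\lceil R/\alpha\rceil\})$ suffices to robustly $\alpha$-approximate $F_p$ in turnstile streams. For insertion-only streams and $p\ne1$, space $O(\lceil n/\alpha^{1/|p-1|}\rceil\log n)$ suffices deterministically. For $p=0$ the logarithm can be dropped.
\end{proposition}

\begin{proof}
In turnstile streams, apply Theorem~\ref{thm:fjw} with $k=\min\{n,\lceil R/\alpha\rceil\}$. If it returns $x$, answer $F_p(x)$. Otherwise $F_p(x)\ge F_0(x)>R/\alpha$, and $R$ is a correct answer.

In insertion-only streams with $p<1$, split the coordinates into groups of size at most $b=\lfloor\alpha^{1/(1-p)}\rfloor$ and keep the vector $g$ of group totals. Then $F_p(g)\le F_p(x)\le b^{1-p}F_p(g)$. For $p=0$, one bit per group is enough.

For $p>1$, let $m$ be the stream length. With $k\le n$ counters, the Misra--Gries algorithm \cite{MG82} finds $\hat x\geq 0$ with $0\le x_i-\hat x_i\le m/k$. Answer $r=2^{p-1}(F_p(\hat x)+m^p/k^{p-1})$. We have $F_p(x-\hat x)\le m^p/k^{p-1}$ and $F_p(x)\ge m^p/n^{p-1}$. Hence $F_p(x)\le r\le2^p(n/k)^{p-1}F_p(x)$. Take $k=\lceil n(2^p/\alpha)^{1/(p-1)}\rceil$, or store $x$ if this exceeds $n$.
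\end{proof}

\section{Entropy, Norms, Recovery, and Hashing}\label{sec:apps}

\begin{proposition}
The following bounds hold against efficient white-box adversaries, for error probability $1/3$.
\begin{enumerate}
\item Estimating the empirical entropy of an insertion-only stream within any additive constant needs $\Omega(n)$ bits.
\item Let $\|\cdot\|$ be a norm with $\|x\|_\infty\le\|x\|\le\|x\|_1$. Approximating it within any fixed polynomial factor in turnstile streams with large enough polynomial entries needs $\Omega(n)$ bits. In particular, every Schatten norm of an $m\times m$ matrix needs $\Omega(m^2)$ bits.
\item Let $k\le n/8$ and $d\le n/20$. In turnstile streams, telling vectors within $\ell_1$ distance $d$ of a $k$-sparse vector from vectors at distance at least $n/8$ from all $k$-sparse vectors needs $\Omega(d)$ bits.
\item Let $d\le n/20$. Suppose a publicly sampled hash function $h:\{0,1\}^n\to\{0,1\}^s$ lets one decide, from $h(a)$ and $h(b)$, whether $a$ and $b$ are at Hamming distance at most $d$ or at least $n/4$. If this holds for $a,b$ chosen efficiently after seeing $h$, then $s=\Omega(d)$.
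\end{enumerate}
\end{proposition}

\begin{proof}
For the first item, use Lemma~\ref{lem:pool} with $k=40s$ and $B=n'/2$. With probability at least $0.95$, the uniform stream has entropy at least $\ln(n'^2/F_2)\ge\ln n'-O(1)$. A stream with half of its insertions in the pool has entropy at most $\ln2+\frac12\ln(kn')$. As in Theorem~\ref{thm:ins}, robustness forces $\ln(n'/k)=O(1)$.

For the second item, such a norm is within a factor $n$ of $F_1$. So an $\alpha$-approximation of it gives an $\alpha n$-approximation of $F_1$, and Theorem~\ref{thm:turn} applies with $R=\alpha n^2$.

The last two items follow from Lemma~\ref{lem:cube}. Its reference vector has $\|x\|_1<d$, while a successful attack has at least $n/4$ entries equal to $\pm1$. Its proof uses the space bound only for the state $\sigma$ after the first vector. For hashing, take $\sigma=h(Y_0)$, and let $g(y)$ be the probability that $\sigma$ and $h(y)$ are declared close.
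\end{proof}

The last item shows that a robust property-preserving hash \cite{BLV19} for this gap can compress by at most a constant factor when $d=\Omega(n)$.

\end{document}
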